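# Concise clique covers in almost $O(dm)$ time, and tight inapproximability of edge clique cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullah and Pothen showed that a graph with $n$ vertices, $m$ edges, $\mu-1$ non-edges and degeneracy $d$ has a concise clique cover of total size $O(\min\{m,n\sqrt\mu\})$, computable in $\widetilde O(d^2\min\{m,\mu\})$ time. For every fixed $\varepsilon>0$, we reduce the time to $O(\min\{d^{1+\varepsilon}m,\ m+\mu^{3/2+\varepsilon}\})$, keep linear space, and refine the size bound. Under the Boolean matrix multiplication conjecture, both exponents are optimal up to $\varepsilon$ for combinatorial algorithms. We also prove that it is NP-hard to approximate the minimum total size of a clique cover within $n^{1-\varepsilon}$, and the minimum number of cliques within $n^{2-\varepsilon}$. These two exponents are tight.

## 1. Introduction

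Let $G$ be a simple graph with $n$ vertices, $m$ edges and no isolated vertices. Put $\mu=\binom n2-m+1$. Let $d$ and $\bar d$ be the degeneracies of $G$ and of its complement.

A *clique cover* is a family $\mathcal C$ of cliques such that every edge lies in one of them. Its *total size* is $\sigma(\mathcal C)=\sum_{C\in\mathcal C}|C|$. Write $\operatorname{ecc}(G)$ and $\operatorname{scc}(G)$ for the minima of $|\mathcal C|$ and $\sigma(\mathcal C)$.

Two cliques *conflict* if their union is not a clique. Following Ullah and Pothen [UP], a cover is *composition-minimal* if its members pairwise conflict. It is *concise* if, in addition, $\sigma(\mathcal C)=O(m)$. They use concise covers as compressed representations on which graph algorithms run directly.

### Previous results

**Construction.** The best previous result is [UP, Theorem 1.2]: a concise cover of total size $O(\min\{m,n\sqrt\mu\})$ can be computed in $\widetilde O(d^2\min\{m,\mu\})$ time and $O(m)$ space. The authors observe scaling consistent with $\widetilde O(dm)$ in experiments. An $O(dm)$-time construction of Conte, Grossi and Marino [CGM] has total size $O(m)$, but does not guarantee composition-minimality; see the comparison in [UP].

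**Hardness.** By [UP, Theorem 1.1], $\operatorname{scc}$ is hard to approximate within $n^c$ for some $c>0$. Their reduction and Zuckerman's theorem [Z] together give $n^{1/2-\varepsilon}$.

For $\operatorname{ecc}$, Lund and Yannakakis [LY] proved $n^c$-hardness. Hardness within $n^{1-\varepsilon}$ follows from the corresponding result for biclique covers [CHHK], by turning both sides of a bipartite graph into cliques.

### New results

**Theorem 1.** For every fixed $\varepsilon>0$, a deterministic algorithm computes a concise clique cover $\mathcal C$ with
$$\sigma(\mathcal C)=O\big(\min\{m,\ n\sqrt\mu,\ n(\bar d+1)\log n\}\big)$$
in time
$$O\big(\min\{d^{1+\varepsilon}m,\ m+\mu^{3/2+\varepsilon}\}\big)$$
and space $O(m)$. The algorithm does not use fast matrix multiplication.

| Regime | Time in [UP] | Time in Theorem 1 |
|---|---|---|
| $m<\mu$ | $\widetilde O(d^2m)$ | $O(d^{1+\varepsilon}m)$ |
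| $m,\mu=\Theta(n^2)$ | $\widetilde O(n^4)$ | $O(n^{3+\varepsilon})$ |
| $\mu\le m$ | $\widetilde O(n^2\mu)$ | $O(n^2+\mu^{3/2+\varepsilon})$ |

In particular, the time is linear in the input when $\mu\le n^{4/3-\Omega(1)}$. If $\bar d=O(1)$ and $\mu=\Theta(n)$, the size guarantee also improves, from $O(n^{3/2})$ to $O(n\log n)$. The existence of covers meeting the third size bound follows from known sampling arguments [DJO, LPSSZ]. Our contribution there is to find a concise one within the stated time.

The running time is essentially the best possible for combinatorial algorithms.

**Proposition 2.** Fix $\eta,a\in(0,1)$. Suppose that a composition-minimal cover, of any size, can be computed either

- in $O(d^{1-\eta}m)$ time on graphs with $d\le n^a$, or
- in $O(m+\mu^{3/2-\eta})$ time on all graphs.

Then, by a combinatorial reduction, triangles in $N$-vertex graphs can be detected in $O(N^{3-\eta'})$ time for some $\eta'>0$.

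A combinatorial triangle algorithm this fast would refute the Boolean matrix multiplication conjecture [VW]. The current combinatorial bound is $N^3/2^{\Omega(\sqrt{\log N})}$ [CLW].

**Theorem 3.** For every $\varepsilon\in(0,1)$, it is NP-hard to distinguish $n$-vertex graphs with $\operatorname{ecc}(G)\le n^\varepsilon$ from those with $\operatorname{ecc}(G)\ge n^{2-\varepsilon}$. Consequently, for every $\varepsilon>0$, it is NP-hard to approximate $\operatorname{scc}$ within $n^{1-\varepsilon}$, or $\operatorname{ecc}$ within $n^{2-\varepsilon}$.

Both exponents are tight, because the cover by single edges has approximation ratios at most $n$ and $n^2$, respectively.

### Method and conventions

The algorithm of [UP] searches for cliques that can be merged. We avoid most of this search by adding a few vertices to each clique, so that most pairs are forced to conflict. Section 2 does this with logarithmic overhead in size, and Section 3 reduces the overhead to a constant factor. Section 4 proves Theorem 1. Sections 5 and 6 prove the two lower bounds.

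We work in the word RAM model, with $G$ given by adjacency lists. Logarithms are binary, and $N[v]$ is the closed neighbourhood of $v$. We write $\nu(v)$ for the number of non-neighbours of $v$, not counting $v$. Implied constants may depend on $\varepsilon$; the one in the size bound of Theorem 1 is $O(1/\varepsilon)$.

## 2. Routing trees

A clique $C$ *admits* a vertex $w$ if $C\cup\{w\}$ is a clique. This includes the case $w\in C$.

A *routing tree* is a rooted tree in which every internal node $x$ carries a nonempty independent set $J_x$. The node has one *paid* child for each $w\in J_x$, and one *default* child. A clique $C$ is *routed* down from the root by the following rule at each internal node $x$.

- If $C$ admits a vertex of $J_x$, choose any such vertex $w$, replace $C$ by $C\cup\{w\}$, and move to the child for $w$.
- Otherwise, move to the default child.

A routed clique includes the vertices added along the way. Every node counts as its own ancestor.

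**Lemma 4.** Two cliques routed to nodes neither of which is an ancestor of the other conflict.

*Proof.* Let $x$ be the node where their paths separate. If both took paid children, they contain distinct vertices of the independent set $J_x$. Otherwise, one contains a vertex of $J_x$ that the other does not admit. Adding further vertices preserves the conflict. ∎

The next lemma lets us balance the paid children.

**Lemma 5.** Given a list of $M\ge1$ cliques and an independent set $J$ of size $q\ge2$, one can find a nonempty $J'\subseteq J$ and an assignment such that:

- every clique that admits a vertex of $J'$ is assigned to one such vertex;
- every vertex of $J'$ receives at most $\lceil M/q\rceil$ cliques.

This takes $O(q^2M)$ steps and admission tests, and $O(M+q)$ extra space.

*Proof.* Put $\lambda=\lceil M/q\rceil$. Assign as many cliques as possible to vertices of $J$ that they admit, with at most $\lambda$ cliques per vertex. Consider walks that start at an unassigned clique, move from a clique to any vertex of $J$ it admits, and move from a vertex to any clique assigned to it. Let $R\subseteq J$ be the set of vertices reached.

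By maximality, each vertex of $R$ has $\lambda$ cliques. If $R\ne\emptyset$, some clique is unassigned, so $|R|\lambda<M\le q\lambda$. Hence $J'=J\setminus R$ is nonempty. A clique that admits a vertex of $J'$ is not reached. It is therefore assigned, and to a vertex outside $R$. Restrict the assignment to $J'$.

The maximum assignment is a maximum flow, which we compute by Dinic's algorithm. An augmenting path visits each vertex of $J$ at most once, so there are $O(q)$ phases. All arcs of such a path except the last have unit capacity, so a phase takes $O(qM)$ steps. We store only the assignment, levels and current-arc pointers, and recompute arcs by admission tests. ∎

With $q=2$ we obtain a halving procedure, in the spirit of Yannakakis's clique-versus-independent-set protocol [Y].

**Lemma 6.** Let $\mathcal F$ be a list of $M\ge1$ nonempty cliques. Suppose the non-neighbours of each vertex $v$ can be enumerated in time $O(c(v))$, where $c(v)\ge1+\nu(v)$. Put
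$$W(\mathcal F)=\sum_{C\in\mathcal F}\sum_{v\in C}c(v).$$
In $O(W(\mathcal F)\log(2M))$ time one can compute a family $\mathcal F'$ of pairwise conflicting cliques with
$$\sigma(\mathcal F')\le\sigma(\mathcal F)+M\lceil\log M\rceil .$$
Every member of $\mathcal F$ lies in a member of $\mathcal F'$, and every member of $\mathcal F'$ contains a member of $\mathcal F$. The space is $O(\sigma(\mathcal F)+M\log M)$, besides reusable arrays indexed by the vertices.

*Proof.* Grow a routing tree from a root holding $\mathcal F$. At a node holding a nonempty list, let $U$ be the union of the *original* members of $\mathcal F$ in that list.

The labels of the paid steps above this node belong to every routed clique here. Each label is therefore adjacent to all other labels and to all other vertices of $U$. It follows that a routed clique admits a vertex of $U$ exactly when its original does.

If $U$ is a clique, output the union of the routed cliques, which is then a clique. Otherwise choose non-adjacent $u,v\in U$ and apply Lemma 5 with $J=\{u,v\}$. Split the node using $J_x=J'$ and the resulting assignment. At the default child, the vertices of $J'$ have left $U$. At a paid child, the list has at most half its former length, rounded up.

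A list of length one is never split, so every path has at most $\lceil\log M\rceil$ paid steps. This gives the size bound. The outputs pairwise conflict by Lemma 4.

For the time bound, call a maximal path of default steps a *run*. Each clique takes part in at most $1+\lceil\log M\rceil$ runs. It suffices to process a run that starts with a sublist $\mathcal F_0$ in $O(W(\mathcal F_0))$ time. At its start, list for each vertex the members of $\mathcal F_0$ containing it. Maintain counters that record membership in $U$, which only shrinks during the run. There are three costs.

*Finding non-adjacent pairs.* Keep a current vertex $u\in U$, and advance the enumeration of its non-neighbours until some $v\in U$ appears. If none does, $u$ is in no further pair of this run, and we move to a new vertex of $U$. After a split, at least one of $u,v$ has left $U$. If the other remains, it becomes the current vertex. Each enumeration is traversed at most once, at total cost $O(W(\mathcal F_0))$. Moreover, the splits involving any given vertex are consecutive.

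*Admission tests.* When a vertex $w$ first occurs in a pair, traverse the lists of its non-neighbours and mark the cliques that do not admit $w$. Keep these marks while $w$ is in use. The list of a vertex $v$ is traversed at most $\nu(v)$ times, so the total cost is $O(W(\mathcal F_0))$.

*Splitting.* Given the marks, a split costs $O(1)$ per clique present. An original clique $C$ stays in the run only if it contains a non-neighbour of a vertex that leaves $U$ in this split. Thus $C$ is present in at most $1+\sum_{v\in C}\nu(v)$ splits. The total is again $O(W(\mathcal F_0))$.

Finally, process one run at a time. The pending lists are disjoint and each carries $O(\log(2M))$ labels, which gives the space bound. ∎

## 3. Constant overhead

A clique responsible for only $k$ edges can afford only $O(k)$ added vertices. It therefore needs splits by larger independent sets. When we fail to find such a set, we will find larger cliques instead. We use the standard Ramsey argument, as in the clique-removal method of Boppana and Halldórsson [BH].

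**Lemma 7.** Let $p\ge1$ and $q\ge2$ be integers. Among any $q^p$ vertices one can find a clique of size $p$ or an independent set of size $q$, using $O(q^{2p})$ steps and adjacency queries.

*Proof.* The case $p=1$ is trivial. For $p\ge2$, greedily find a maximal independent set. If it has at least $q$ vertices, we are done. Otherwise one of its vertices has at least $(q^p-q+1)/(q-1)\ge q^{p-1}$ neighbours among the given vertices. Recurse on $q^{p-1}$ of these neighbours. ∎

**Proposition 8.** Fix $\varepsilon>0$. Let $H$ be a graph on at most $s$ vertices, with unit-cost adjacency queries, and let $B$ be a nonempty set of its edges. In $O(s^{1+\varepsilon}|B|)$ time and $O(s+|B|)$ space one can compute pairwise conflicting cliques that cover $B$ and have total size $O(|B|)$. Each of them contains an edge of $B$.

*Proof.* Put $\gamma=\varepsilon/3$. Increasing $s$ to a constant if necessary, assume $\gamma\log s\ge2$. Let $K$ be the largest power of two with $K\le\gamma\log s$, and put $D=2^K$. Then
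$$D\le s^\gamma,\qquad \log s=O(K).$$

A *$k$-star* is a pair $(y,Z)$ such that $|Z|=k$, the set $Z\cup\{y\}$ is a clique, and $yz\in B$ for all $z\in Z$. It has *centre* $y$ and *represents* these $k$ edges. To route a star is to route the clique $Z\cup\{y\}$. Routing may enlarge that clique, but changes neither $y$ nor $Z$.

Initially each edge of $B$ forms a 1-star, with an arbitrary endpoint as centre, and the routing tree is a single node. Throughout Stage 1, each edge of $B$ is either represented by exactly one star or has been declared *spare*.

**Stage 1: building the tree.** Run one round for each $k=1,2,4,\dots,K/2$. In round $k$, put $q=2^{K/(2k)}$. This is an integer with $q\ge2$ and $q^{2k}=D$.

First route all $k$-stars from the root to leaves of the current tree. Then, while some leaf $x$ holds more than $sD^2$ of the $k$-stars, do the following.

Choose $D^2$ of them with a common centre $y$. Their sets $Z$ are disjoint, so their union $I$ has $kD^2$ vertices. Repeatedly apply Lemma 7, with $p=2k$, to $D$ of the remaining vertices of $I$, and set aside each clique found. Stop as soon as one of the following happens.

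- **(a) An independent set $J$ of size $q$ is found.** Forget the cliques set aside, leaving all stars intact. Apply Lemma 5 to $J$ and the routed cliques of all $k$-stars at $x$. Make $x$ internal with $J_x=J'$, and move these stars to its children according to the assignment.
- **(b) Fewer than $D$ vertices of $I$ remain.** Delete the $D^2$ chosen stars. Each clique $Z$ set aside gives a new $2k$-star $(y,Z)$, which is not routed in this round. For each remaining vertex $z$, declare $yz$ spare.

When the loop ends, *park* the surviving $k$-stars at their leaves. A parked star never moves, even if its node is split in a later round.

We need five facts.

**(F1)** *The sets $J_x$ along a root–leaf path are disjoint. In particular, they contain at most $s$ vertices in total.*

Let $x'$ be an internal node strictly below $x$. Then $J_{x'}$ lies in an independent set $J$ with $|J|\ge2$, and $J$ lies in the union of cliques routed to $x'$. If the path leaves $x$ by the default child, these cliques avoid $J_x$. If it leaves by the child for $w$, they all meet $J_x$ in exactly $\{w\}$. In that case $w$ is adjacent to every other vertex of their union, so $w\notin J$.

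**(F2)** *After round $k$, every path has $O(k)$ paid steps.*

There are at most $|B|\le s^2$ stars. A paid step created in round $k$ reduces their number from $M$ to at most $\lceil M/q\rceil$. So this round adds at most
$$\lceil 2\log s/\log q\rceil=\lceil 4k\log s/K\rceil=O(k)$$
paid steps to a path. The sum over rounds is geometric.

**(F3)** *The tree has $O(|B|)$ nodes.*

In a split, each $w\in J'$ belongs to one of the $M$ cliques, and that clique admits no other vertex of $J$. Hence every paid child receives a star. Each receives at most $\lceil M/q\rceil<M$ stars. Thus at least two children are nonempty and at most one is empty. Round $k$ starts with at most $|B|/k$ stars, so it creates $O(|B|/k)$ nodes. Since step (b) deletes stars, this also shows that every round terminates.

**(F4)** *A root–leaf path holds at most $sD^2\log K$ parked stars.*

There are $\log K$ rounds. At most one node of the path was a leaf at the end of a given round.

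**(F5)** *There are at most $|B|/K$ spare edges.*

Step (b) deletes stars representing at least $D^2$ edges and creates fewer than $D$ spare edges. So a round creates at most $|B|/D$ spare edges. Now use $K\log K\le2^K=D$.

**Stage 2: large stars and spare edges.** Route all $K$-stars and spare edges to leaves of the final tree. By (F5), there are at most $2|B|/K$ of them. By (F2), each routed clique has size $O(K)$.

At each leaf, apply Lemma 6 with $c(v)=s$ to the cliques that arrived in this stage. Place the outputs at that leaf. By Lemmas 4 and 6, all these outputs pairwise conflict. Their total size is
$$O\big((|B|/K)(K+\log s)\big)=O(|B|).$$

**Stage 3: merging along paths.** Process first the outputs of Stage 2, and then the parked stars in order of non-increasing depth. Skip any star that has already been absorbed.

To process a clique $C$ at a node $x$, remove it from the tree and scan the parked stars remaining at the ancestors of $x$. Whenever the routed clique of such a star does not conflict with the current $C$, add its vertices to $C$ and remove the star. After the scan, output $C$.

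**Correctness and size.** The outputs cover $B$, and each contains an edge of $B$. Consider an output started from $C$ at $x$, and a later output started from $C'$ at $x'$.

If $C'$ came from Stage 2, then so did $C$, and they conflict. Otherwise $C'$ is the clique of a parked star. By the processing order, $x'$ is not a proper descendant of $x$. If $x'$ is an ancestor of $x$, then $C'$ was scanned and found to conflict with a subset of the earlier output. In the remaining case Lemma 4 applies. So the outputs pairwise conflict.

A parked $k$-star represents $k$ edges, and its clique has size $O(k)$ by (F2). Hence the parked cliques have total size $O(|B|)$. Stage 2 contributes $O(|B|)$, and Stage 3 does not increase the total.

**Time and space.** Here $\widetilde O$ hides powers of $\log s$. A routed star has $O(\log s)$ vertices, so an admission test costs $O(\log s)$. At most $2|B|$ stars are ever created. By (F1), each meets at most $s$ internal nodes, and routing it through the existing tree costs $\widetilde O(s)$.

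The other work in Stage 1 is charged as follows.

- When $M>sD^2$ stars arrive at a leaf, grouping them by centre takes $O(M)$ time.
- A split costs $O(q^2)=O(D)$ admission tests per star.
- An iteration of the loop calls Lemma 7 at most $D^2$ times, at total cost $O(D^4)$. Charge this to the $D^2$ chosen stars, each of which is then deleted or moved down.

Thus Stage 1 takes $\widetilde O(sD^2|B|)$ time. Stage 2 takes $\widetilde O(s|B|)$ time by (F1) and Lemma 6.

In Stage 3, maintain the set of vertices admitted by $C$, at cost $O(s)$ per vertex of $C$. Testing a parked star then costs $O(\log s)$. There are at most $|B|$ scans, each costing $\widetilde O(sD^2)$ by (F1) and (F4).

The total time is $\widetilde O(s^{1+2\gamma}|B|)=O(s^{1+\varepsilon}|B|)$. By (F2) and (F3), the cliques and the tree always occupy $O(|B|)$ space. The subroutines use $O(s+|B|)$ space. ∎

## 4. Proof of Theorem 1

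We may assume $\varepsilon\le1$.

### 4.1. The case $m<\mu$

Here $\mu=\Theta(n^2)$. Both $n\sqrt\mu$ and $n(\bar d+1)\ge\mu$ are $\Omega(m)$, and $d^{1+\varepsilon}m=O(\mu^{3/2+\varepsilon})$. It therefore suffices to obtain size $O(m)$ in time $O(d^{1+\varepsilon}m)$.

We localize by degeneracy, as is standard in clique listing. In linear time, order the vertices so that each has at most $d$ later neighbours [MB]. Let $H_w$ be the graph induced by $w$ and its later neighbours. Put
$$B_w=\{uv\in E(G): w\text{ is the first vertex of }N[u]\cap N[v]\}.$$
These sets partition $E(G)$.

An edge $uv$ lies in $H_w$ exactly when $w\in N[u]\cap N[v]$ and $w$ is not later than either endpoint. Since $u,v\in N[u]\cap N[v]$, the set $B_w$ consists of the edges of $H_w$ that lie in no earlier $H_{w'}$.

Process the vertices $w$ in order. Build the adjacency matrix of $H_w$ by scanning the later-neighbour lists of its vertices, and collect the edges not seen before into $B_w$. This takes $O(dm)$ time overall, and $O(m+d^2)=O(m)$ space.

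If $B_w\neq\emptyset$, apply Proposition 8 to $H_w$ and $B_w$ with $s=d+1$. Add $w$ to every resulting clique. This is possible because $w$ is adjacent to all other vertices of $H_w$. Together these cliques cover $G$, have total size $O(m)$, and are found in $O(d^{1+\varepsilon}m)$ time.

Cliques obtained for the same $w$ conflict. Suppose $w$ precedes $w'$. A clique obtained for $w'$ contains an edge $uv\in B_{w'}$, and $w\notin N[u]\cap N[v]$. It therefore conflicts with every clique containing $w$. So the cover is concise.

### 4.2. The case $\mu\le m$

Now $m=\Theta(n^2)$ and $d=\Theta(n)$. It suffices to obtain size $O(\min\{n\sqrt\mu,\ n(\bar d+1)\log n\})$ in time $O(n^2+\mu^{3/2+\varepsilon/2})$ and space $O(n^2)$.

In $O(n^2)$ time compute the adjacency matrix, the non-neighbour lists and $\bar d$. We can then use Lemma 6 with $c(v)=1+\nu(v)$. Treating $\mu\le n$ and $\mu>n$ separately shows that
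$$(n\sqrt\mu+\mu^{3/2})\log^2n=O(n^2+\mu^{3/2+\varepsilon/2}).\tag{1}$$

**Case A: $(\bar d+1)\log n\le\sqrt\mu$.** Greedily colour the complement in degeneracy order. This partitions the vertices into cliques $P_1,\dots,P_r$ with $r\le\bar d+1\le\sqrt\mu$.

Next, order all vertices by non-decreasing $\nu$. Let $z(u)$ be the number of non-neighbours that come after $u$. Then $\sum_uz(u)=\mu-1\le n\bar d$. Each of these $z(u)$ vertices has at least $z(u)$ non-neighbours, so $z(u)\le\sqrt{2\mu}$.

Build a balanced binary tree on each ordered set $P_j$, and call the leaf sets of its subtrees *canonical intervals*. There are fewer than $2n$ of them in all, and each vertex lies in $O(\log n)$. The later neighbours of $u$ form at most $r+z(u)$ intervals in the sets $P_j$. Partition each such interval into $O(\log n)$ canonical intervals, and say that $u$ *selects* these.

For each $i$ and each canonical interval $I$ selected by some vertex of $P_i$, take the clique
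$$I\cup\{u\in P_i:u\text{ selects }I\}.$$
These cliques form a cover $\mathcal F$ with at most $2nr$ members. A vertex $v$ lies in $O((r+z(v))\log n)$ of them. Hence
$$\sigma(\mathcal F)=O(n(\bar d+1)\log n),\qquad W(\mathcal F)=O((n+\mu)\sqrt\mu\log n).$$
In particular $\sigma(\mathcal F)=O(n^2)$, and $\mathcal F$ can be built in $O(n^2)$ time. Lemma 6 makes it composition-minimal and adds $O(nr\log n)$ to its size. The space is $O(n^2)$, and (1) gives the time bound.

**Case B: $(\bar d+1)\log n>\sqrt\mu$.** We need size $O(n\sqrt\mu)$. We start from a variant of the balanced cross-cover of [UP] that also balances the non-edges.

Put $b=\lceil n/\sqrt\mu\rceil$, so that $\mu b=O(n\sqrt\mu)$. Call $v$ *heavy* if $\nu(v)>\sqrt\mu$. There are at most $2\sqrt\mu$ heavy vertices, and each forms its own *block*. Greedy colouring of the complement partitions the other vertices into at most $\sqrt\mu+1$ cliques. Scan each of these cliques, closing a block as soon as it has $b$ vertices or its sum of $\nu$-values reaches $\sqrt\mu$.

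This gives blocks $P_1,\dots,P_r$ with $r=O(\sqrt\mu)$, which we list with the heavy blocks first. Each block is a clique of size at most $b$. In each non-heavy block, the sum of the $\nu$-values is at most $2\sqrt\mu$.

Let $\mathcal F$ contain every block with at least two vertices. For $i<j$, let $X_{ij}$ be the set of vertices of $P_i$ adjacent to all of $P_j$, and add to $\mathcal F$:

- the clique $X_{ij}\cup P_j$, if $X_{ij}\ne\emptyset$;
- the clique $\{u\}\cup(N(u)\cap P_j)$, for each $u\in P_i\setminus X_{ij}$ with a neighbour in $P_j$.

Then $\mathcal F$ is a clique cover, computable in $O(n^2)$ time. Cliques of the last kind can be charged to distinct non-edges, so $|\mathcal F|\le r+r^2+\mu=O(\mu)$. Each member lies in at most two blocks, so $\sigma(\mathcal F)=O(\mu b)$.

A pair $i<j$ involving a heavy block has $|P_i|=1$, and so contributes at most one clique. Each heavy vertex therefore lies in at most $r$ members. Consequently
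$$W(\mathcal F)\le\sigma(\mathcal F)+4\sqrt\mu\,|\mathcal F|+2r\mu=O(n\sqrt\mu+\mu^{3/2}).$$
Put $\beta=\varepsilon/6$. There are two subcases.

*Suppose $b>\beta\log n$.* Apply Lemma 6. The resulting size is $O(\mu b+\mu\log n)=O(\mu b)$. The space is $O(n^2)$, and (1) gives the time bound.

*Suppose $b\le\beta\log n$.* Define a graph $H$ whose vertices are all nonempty subsets of blocks. Two distinct subsets are adjacent when their union is a clique of $G$. Then $H$ has at most $s=r2^b=O(\sqrt\mu\,n^\beta)$ vertices, and an adjacency query takes $O(\log^2n)$ time.

Write each member of $\mathcal F$ as the union of two disjoint such subsets. This defines a set $B$ of $O(\mu)$ edges of $H$. Apply Proposition 8 to $H$ and $B$, with $\beta$ in place of $\varepsilon$. Replace each output clique by the union of its subsets, which is a clique of $G$.

These cliques cover $G$ and have total size $O(\mu b)$. They pairwise conflict, because two non-adjacent vertices of $H$ contain the ends of a non-edge of $G$.

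In this subcase $\mu\ge n^2/\log^2n$, so $n=O(\mu)$ and $s=O(\mu^{1/2+\beta})$. The time is
$$O(s^{1+\beta}\mu\log^2n)=O(\mu^{3/2+3\beta})=O(\mu^{3/2+\varepsilon/2}),$$
and the space is $O(n^2+s)=O(n^2)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Proposition 2

A graph has a triangle if and only if a composition-minimal cover of it has a member with at least three vertices. Such a member clearly contains a triangle. Conversely, if there is no such member, then every edge is itself a member, and two edges of a triangle would not conflict.

Take an $N$-vertex instance of triangle detection and delete its isolated vertices. Since $m,\mu\le N^2$, the second hypothesis solves it in $O(N^2+N^{3-2\eta})$ time.

For the first hypothesis, split the $N$ vertices into $\lceil N/t\rceil$ groups of size at most $t=\lceil N^{a/2}\rceil$. Form the disjoint union of the subgraphs induced by all triples of groups. Delete isolated vertices, and add $N$ disjoint edges.

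The new graph has a triangle exactly when the original does. It has $n\ge N$ vertices and $O(N^3/t)$ edges, and can be built in $O(N^3/t)$ time. For large $N$, its degeneracy is at most $3t\le n^a$. The assumed algorithm therefore detects a triangle in $O(N^3/t^\eta)=O(N^{3-a\eta/2})$ time. ∎

## 6. Proof of Theorem 3

We use the following theorem of Zuckerman [Z], which derandomizes a result of Feige and Kilian [FK].

> For every $\delta\in(0,1/2)$, it is NP-hard to distinguish $h$-vertex graphs of chromatic number at most $h^\delta$ from those of chromatic number at least $h^{1-\delta}$.

Let $\theta(F)$ be the least number of cliques that partition the vertices of $F$. By complementation, the same statement holds for $\theta$. Write $\omega(F)$ for the clique number.

The *lexicographic product* $F[F']$ has vertex set $V(F)\times V(F')$. Vertices $(u,x)$ and $(v,y)$ are adjacent if $uv\in E(F)$, or if $u=v$ and $xy\in E(F')$. The idea of using lexicographic powers to make an additive error negligible comes from [CLN, CHHK].

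**Lemma 9.** For all graphs $F$ and $F'$,
$$\omega(F[F'])\le\omega(F)\,\omega(F'),\qquad \theta(F[F'])\le\theta(F)\,\theta(F'),$$
$$\operatorname{ecc}(F[F'])\le\theta(F)\operatorname{ecc}(F')+|E(F)|\,\theta(F')^2.$$

*Proof.* A clique meets at most $\omega(F)$ copies of $F'$, each in at most $\omega(F')$ vertices. This gives the first inequality.

Let $\mathcal P$ and $\mathcal Q$ be minimum partitions of $V(F)$ and $V(F')$ into cliques. The cliques $P\times Q$, for $P\in\mathcal P$ and $Q\in\mathcal Q$, partition the product. This gives the second.

Let $\mathcal C$ be a clique cover of $F'$ with $\operatorname{ecc}(F')$ members. The cliques $P\times C$, for $P\in\mathcal P$ and $C\in\mathcal C$, cover all edges inside copies of $F'$. The remaining edges are covered by the cliques
$$(\{u\}\times Q)\cup(\{v\}\times Q'),\qquad uv\in E(F),\quad Q,Q'\in\mathcal Q.$$
This gives the third. ∎

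Fix $\varepsilon$, and put $\delta=\varepsilon/8$ and $t=\lceil8/\varepsilon\rceil$. Let $F$ have $h$ vertices, where $h$ is sufficiently large. Define $F^0=K_1$ and $F^i=F[F^{i-1}]$, and let
$$G=K_2[F^t].$$
This graph has $n=2h^t$ vertices, none isolated, and can be built in polynomial time.

**Completeness.** Suppose $k=\theta(F)\le h^\delta$. By Lemma 9, $\theta(F^i)\le k^i$ and
$$\operatorname{ecc}(F^i)\le k\operatorname{ecc}(F^{i-1})+h^2k^{2i-2}.$$
Induction gives $\operatorname{ecc}(F^t)\le th^2k^{2t}$. One more application of the lemma yields
$$\operatorname{ecc}(G)\le(th^2+1)k^{2t}\le(t+1)h^{2+2\delta t}\le(t+1)h^{\varepsilon t/2}\le n^\varepsilon .$$

**Soundness.** Suppose $\theta(F)\ge h^{1-\delta}$. Repeatedly delete from $F$ the vertices of a clique of size greater than $2h^\delta$, as long as one exists. At most $h^{1-\delta}/2$ cliques are deleted. The remaining induced subgraph $F_0$ therefore satisfies
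$$|V(F_0)|\ge\theta(F_0)\ge h^{1-\delta}/2,\qquad \omega(F_0)\le2h^\delta .$$

The graph $G$ contains two induced copies of $F_0^t$ that are completely joined to each other. There are $|V(F_0)|^{2t}$ edges between them. By Lemma 9, a clique contains at most $\omega(F_0)^{2t}$ of these edges. Hence
$$\operatorname{ecc}(G)\ge\big(h^{1-2\delta}/4\big)^{2t}=16^{-t}h^{(2-\varepsilon/2)t}\ge n^{2-\varepsilon}.$$

This proves the gap statement. In the first case $\operatorname{scc}(G)\le n\operatorname{ecc}(G)\le n^{1+\varepsilon}$, and in the second $\operatorname{scc}(G)\ge\operatorname{ecc}(G)\ge n^{2-\varepsilon}$. The gaps for $\operatorname{scc}$ and $\operatorname{ecc}$ are thus $n^{1-2\varepsilon}$ and $n^{2-2\varepsilon}$. Since $\varepsilon$ was arbitrary, Theorem 3 follows. ∎

## 7. Open questions

Can a concise cover be computed in $\widetilde O(dm)$ time, removing the factor $d^\varepsilon$? Can fast matrix multiplication beat $dm$, as it does for triangle detection in dense graphs? Proposition 2 excludes neither possibility.
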